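# Nested exponential weights for Colonel Blotto: near-optimal regret and faster equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaglehole, Hopkins, Kane, Liu and Lovett gave a learner for Colonel Blotto with $n$ troops and $k$ battlefields that has regret $O(\sqrt{Tk\log n})$ and running time $\tilde O(kT^3\log n)$. It yields an $\varepsilon$-equilibrium in time $\tilde O(k^4\varepsilon^{-6}\log^4 n)$. We obtain regret $O(\sqrt{T\log k\log n})$ in time $\tilde O(k(T\log n)^{3/2})$, and an $\varepsilon$-equilibrium in time
$$\tilde O\Big(k+\min\{k,\varepsilon^{-1}\}\cdot\min\{\varepsilon^{-3}\log^3 n,\ n\varepsilon^{-1}\}\Big).$$
The regret is worst-case optimal up to a factor $O(\sqrt{\log k})$. Randomized weighted majority, the algorithm they implement, cannot attain it at any fixed learning rate.

## 1. Setting and results

### 1.1 Setting

There are $k\ge2$ battlefields ("fields") with weights $w_h>0$, normalized so that $\sum_h w_h=1$. Write $[0,n]=\{0,\dots,n\}$ and
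$$X=\{x\in\mathbb Z_{\ge0}^k:\ \textstyle\sum_h x_h=n\}.$$
For a tuple $g=(g_1,\dots,g_k)$ of functions on $[0,n]$, put $g[x]=\sum_h w_hg_h(x_h)$.

**Online allocation.** In round $t$ the learner draws $x^t\in X$. Simultaneously an adversary, who knows all earlier play, chooses nondecreasing functions $g^t_h:[0,n]\to[0,1]$. Each $g_h^t$ is then revealed as a list of at most $q$ constant pieces. The regret is
$$\mathrm{Reg}_T=\max_{x\in X}\sum_{t=1}^Tg^t[x]-\sum_{t=1}^Tg^t[x^t].$$
This is the monotone resource allocation setting of [1], parametrized by the reward ranges of the fields.

**Blotto.** There are $m$ players with budgets $1\le n_i\le n$. The prize $w_h$ goes to the player with the most troops on field $h$. Ties follow a fixed priority order of the players; for $m=2$ we also allow equal splitting. Each player faces an online allocation problem with $q\le3$. When $n\ge k$, the parameter $L_{\max}$ of [1] lies in $[1/2,1]$, so the normalizations agree.

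A distribution on action profiles is an *$\varepsilon$-coarse correlated equilibrium* ($\varepsilon$-CCE) if no player gains more than $\varepsilon$ by switching to a fixed action. For $m=2$ the game is constant-sum. Adding the two CCE inequalities shows that the marginals of an $\varepsilon$-CCE form a $2\varepsilon$-Nash equilibrium.

**Model.** As in [1], real arithmetic, exponentiation, comparisons and uniform random reals have unit cost, as do the usual operations on troop counts. We read $\log n$ as $\log(n+1)$. The notation $\tilde O$ hides polylogarithmic factors in the displayed expression and in $1/\rho$, where $\rho$ is the failure probability. In particular, it hides no power of $\log n$ in bounds that are polylogarithmic in $n$.

### 1.2 Best previous results

Results other than those of [1] are quoted from memory.

* Exact two-player equilibria are computable in time $\mathrm{poly}(n,k)$ by linear programming [2, 3].
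* The paper [1] approximately samples randomized weighted majority (RWM). It obtains the bounds in the abstract, and also equilibrium time $\tilde O(nk^2\varepsilon^{-2})$. I know of no later improvement in the regime polylogarithmic in $n$.
* When time linear in $n$ is allowed, kernelized optimistic Hedge [4], as implemented for Blotto in [5], gives $\tilde O(nk^2/\varepsilon)$ in our normalization for fixed $m$.
* For equal weights, Component Hedge [6] has regret $O(\sqrt{T\log n})$, but its running time is polynomial in $n$ rather than in $\log n$.

### 1.3 New results

Throughout, $d=\lceil\log_2k\rceil$ and $\Lambda=d\ln(n+1)$.

**Theorem 1 (learning).** For $T\ge\Lambda$ there is an online allocation learner such that, against any adaptive adversary, with probability at least $1-\rho$,
$$\mathrm{Reg}_T\le\sqrt{\Lambda T/2}+\sqrt{T\ln(1/\rho)/2}.$$
Its expected total running time is
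$$O\Big(k\big[d^5(\Lambda T)^{3/2}+qT\big]\log(2qT)\Big)=\tilde O\big(k(T\log n)^{3/2}+kqT\big).$$

**Theorem 2 (equilibria).** Let $0<\varepsilon<1$ and $\kappa=\min\{k,1/\varepsilon\}$. An $\varepsilon$-CCE of $m$-player Blotto, and an $\varepsilon$-Nash equilibrium if $m=2$, can be computed

* **(a)** with probability at least $1-\rho$, in expected time $\tilde O(k+m\kappa\,\varepsilon^{-3}\log^3n)$;
* **(b)** deterministically, in time $\tilde O(k+m^2\kappa\, n/\varepsilon)$.

In (a) the output is a uniform distribution on a list of profiles, with one number stored per player for each group of identically treated fields. In (b) it is a set of tables from which a profile can be drawn in time $\tilde O(m(k+n))$. If $\kappa$ is replaced by $k$ in (a), the list is fully explicit and the players may have different weights.

For Blotto with a fixed number of players, the comparison is as follows, with times up to $\tilde O$.

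| | Previous best | This paper |
|---|---|---|
| Regret, in time polylogarithmic in $n$ | $\sqrt{Tk\log n}$ [1] | $\sqrt{T\log k\log n}$ |
| Time for $T$ rounds | $kT^3\log n$ [1] | $k(T\log n)^{3/2}$ |
| Equilibrium, polylogarithmic in $n$ | $k^4\varepsilon^{-6}\log^4n$ [1] | $k+\kappa\varepsilon^{-3}\log^3n$ |
| Equilibrium, linear in $n$ | $k^2n/\varepsilon$ [5] | $k+\kappa n/\varepsilon$ |

RWM with rate $\lambda>0$ plays $x$ with probability proportional to $\exp(\lambda\sum_{s<t}g^s[x])$. Our learner is not RWM, and the next theorem shows that a change of algorithm is necessary.

**Theorem 3 (lower bounds).** For all $k\ge2$ and $n\ge2$ there is a two-player Blotto game, in which the learner has $n$ troops, with the following properties.

* **(a)** For $T\ge\log_2(n+1)$, every learner has worst-case expected regret $\Omega(\sqrt{T\log n})$.
* **(b)** For even $T\ge\ln|X|$, RWM with any fixed rate has worst-case expected regret $\Omega(\sqrt{Tk\log(1+n/k)})$.

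Our method also removes the sampling error from the main theorem of [1], whose running time is polynomial in the inverse of that error.

**Theorem 4 (exact RWM).** Let $R=\lambda T+k\ln(n+1)$. Then $T$ rounds of RWM can be sampled exactly in expected time $\tilde O(k^2R^3+kRT+kqT)$.

At the usual rate $\lambda\asymp\sqrt{k\log n/T}$, this grows as $T^{3/2}$ rather than $T^3$, although its power of $k$ is larger than the one stated in [1].

### 1.4 Ideas and credit

We split the budget down a binary tree, using at each node a temperature proportional to the weight below it. Partition functions then combine by *geometric means* instead of products. As a result, regret terms and approximation errors are averaged over the fields instead of summed. Coarse, rarely rebuilt approximations therefore suffice for exact rejection sampling.

The distribution is a nested logit model in McFadden's sense, related to dilated entropy [7]. Rounding monotone dynamic programs to step functions is used in [1] and in earlier work on counting knapsack solutions. Rejection sampling from a coarse dynamic program appears in Dyer [8]. The procedure turning a $\pi$-coin into a $\pi^\alpha$-coin is a known Bernoulli factory [9]. Section 4.2 uses clairvoyant updates [10], Section 4.3 uses the standard LP structure of multiple-choice knapsack, and Theorem 3(a) adapts [11]. Everything we need from these sources is proved below.

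## 2. The distribution and its regret

Fix a binary tree of height $d$ whose leaves are the $k$ fields and whose internal nodes each have two children. Call the root $o$. Let $\mathrm{ht}(v)$ be the height of node $v$, and let $w_v$ be the total weight of the leaves below it. For an internal node $v$ with children $\ell,r$, put
$$\alpha_\ell=w_\ell/w_v,\qquad\alpha_r=w_r/w_v,\qquad\text{so that }\alpha_\ell+\alpha_r=1.$$

For a tuple $u$ of real functions $u_h$ on $[0,n]$, define
$$Z_h(b)=e^{u_h(b)},\qquad Z_v(b)=\sum_{a=0}^bZ_\ell(a)^{\alpha_\ell}Z_r(b-a)^{\alpha_r},\qquad\Phi(u)=\ln Z_o(n).\tag{1}$$

The distribution $\mu_u$ on $X$ is generated from the top down. The root receives $n$ troops. An internal node that receives $b$ troops sends $a$ to the left and $b-a$ to the right with probability
$$Z_\ell(a)^{\alpha_\ell}Z_r(b-a)^{\alpha_r}/Z_v(b).\tag{2}$$

**Lemma 5.**

* **(i)** $\Phi(u)\ge u[x]$ for every $x\in X$.
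* **(ii)** If all values of $u$ lie in $[0,M]$, then $1\le Z_v\le e^{M+\Lambda}$ for every $v$. In particular, $\Phi(0)\le\Lambda$.
* **(iii)** For all $u$ and $\Delta$,
$$\Phi(u+\Delta)-\Phi(u)\le\ln\mathbb E_{x\sim\mu_u}\sum_hw_he^{\Delta_h(x_h)}.$$

*Proof.* (i) Let $b_v$ be the number of troops that $x$ places below $v$. Keep only the term $a=b_\ell$ in (1). Induction gives $\ln Z_v(b_v)\ge\sum_{h\text{ below }v}(w_h/w_v)u_h(x_h)$.

(ii) Each sum in (1) has between $1$ and $n+1$ terms, and each term is a geometric mean of values at the children. By induction, $1\le Z_v\le e^M(n+1)^{\mathrm{ht}(v)}$.

(iii) Let $Z'$ correspond to $u+\Delta$, and put $Q_v=Z'_v/Z_v$. Let $\mathbb E_{v,b}$ refer to the process (2) started at $v$ with $b$ troops. We claim
$$Q_v(b)\le\mathbb E_{v,b}\sum_{h\text{ below }v}\frac{w_h}{w_v}e^{\Delta_h(x_h)}.$$
At a leaf this is an equality. At an internal node, draw $a$ from (2). The weighted AM–GM inequality gives
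$$Q_v(b)=\mathbb E_a\big[Q_\ell(a)^{\alpha_\ell}Q_r(b-a)^{\alpha_r}\big]\le\mathbb E_a\big[\alpha_\ell Q_\ell(a)+\alpha_rQ_r(b-a)\big].$$
The claim follows by induction, because $\alpha_\ell/w_\ell=\alpha_r/w_r=1/w_v$. Take $v=o$ and $b=n$. ∎

**The learner.** Put $\eta=\sqrt{8\Lambda/T}$ and $u^t=\eta\sum_{s<t}g^s$. In round $t$, draw $x^t\sim\mu_{u^t}$ using fresh randomness.

**Proof of the regret bound in Theorem 1.** Draw $x\sim\mu_{u^t}$ and, independently, a field $H$ with law $w$. The variable $Y=g^t_H(x_H)$ lies in $[0,1]$ and has mean $\bar g_t:=\mathbb E_{x\sim\mu_{u^t}}g^t[x]$. Lemma 5(iii) and Hoeffding's lemma give
$$\Phi(u^{t+1})-\Phi(u^t)\le\ln\mathbb Ee^{\eta Y}\le\eta\bar g_t+\eta^2/8.$$
Sum over $t$ and apply Lemma 5(i) and (ii). For every realized reward sequence,
$$\max_x\sum_tg^t[x]-\sum_t\bar g_t\le\frac\Lambda\eta+\frac{\eta T}8=\sqrt{\Lambda T/2}.$$

Conditionally on the past and on $g^t$, the variable $\bar g_t-g^t[x^t]$ has mean zero and lies in an interval of length one. By the Azuma–Hoeffding inequality, the sum of these variables exceeds $\sqrt{T\ln(1/\rho)/2}$ with probability at most $\rho$. ∎

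## 3. Exact sampling

We now sample $\mu_{u^t}$ exactly, without computing $Z_v$ at any internal node.

For each field, store the jumps of all past reward functions in a balanced search tree with subtree sums, counting the value at $0$ as a jump. With $\tau=\log(2qT)$, evaluating $u^t_h(b)$ costs $O(\tau)$. All updates together cost $O(kqT\tau)$.

### 3.1 Envelopes

Set
$$\gamma=\frac1{2d},\qquad\xi=\frac1{4d^2},\qquad P=1+\Big\lceil\frac{1+\eta T+\Lambda}{\xi}\Big\rceil.$$
Since $T\ge\Lambda\ge d\ln2$, we have $P=O(d^2\sqrt{\Lambda T})$, $\log n=O(P)$ and $\log P=O(\tau)$. Let $\mathrm{up}(y)$ be the least number of the form $e^{j\xi}$, $j\in\mathbb Z$, that is at least $y$.

Divide time into blocks of $1+\lfloor\gamma/\eta\rfloor$ rounds. There are at most $1+\eta T/\gamma=O(d\sqrt{\Lambda T})$ blocks. If round $t$ lies in the block starting at $t_0$, then pointwise
$$u^{t_0}\le u^t\le u^{t_0}+\gamma.\tag{3}$$

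At the start of the block, define *envelopes* from the leaves upward:
$$U_h(b)=e^\gamma\,\mathrm{up}\big(e^{u_h^{t_0}(b)}\big),$$
$$S_v(b)=\sum_{a=0}^bU_\ell(a)^{\alpha_\ell}U_r(b-a)^{\alpha_r},\qquad U_v(b)=\mathrm{up}(S_v(b)).$$

**Lemma 6.** For every round $t$ of the block, the functions $Z_v$ defined by $u^t$ satisfy
$$Z_v\le U_v\le e^{1/d}Z_v.\tag{4}$$
Each $U_v$ is nondecreasing and has at most $P$ pieces. All envelopes can be built in time $O(kP^2\tau)$.

*Proof.* **Accuracy.** We show by induction that $Z_v\le U_v\le e^{\gamma+(\mathrm{ht}(v)+1)\xi}Z_v$. At a leaf this follows from (3). At an internal node, the inductive hypothesis and $\alpha_\ell+\alpha_r=1$ give
$$Z_v\le S_v\le e^{\gamma+\mathrm{ht}(v)\xi}Z_v.$$
Rounding costs at most one more factor $e^\xi$. Since $\gamma+(d+1)\xi\le1/d$, we obtain (4).

**Shape.** The leaf envelopes are positive and nondecreasing. If $U_\ell$ and $U_r$ are too, write
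$$U_\ell(a)^{\alpha_\ell}=\sum_ic_i\mathbf 1[a\ge y_i],\qquad U_r(a)^{\alpha_r}=\sum_jc'_j\mathbf 1[a\ge y'_j],$$
with one positive coefficient per piece. Counting the integers $a$ with $y_i\le a\le b-y'_j$ gives
$$S_v(b)=\sum_{i,j}c_ic'_j\max\{0,\ b+1-y_i-y'_j\}.\tag{5}$$
Hence $S_v$ and $U_v$ are nondecreasing. By (4) and Lemma 5(ii), $1\le U_v\le e^{1+\eta T+\Lambda}$. Distinct values of $U_v$ differ by a factor of at least $e^\xi$, so there are at most $P$ pieces.

**Construction.** Sort the at most $P^2$ numbers $y_i+y'_j$. In that order, form prefix sums of $c_ic'_j$ and of $c_ic'_j(y_i+y'_j)$. This costs $O(P^2\tau)$. Afterwards (5) can be evaluated at any $b$ in time $O(\tau)$.

Find the breakpoints of $U_v$ by one binary search over $[0,n]$ for each of the $P$ possible levels. This costs $O(P\tau\log n)=O(P^2\tau)$. At a leaf, run the same searches using the stored tree. There are $2k-1$ nodes in all. ∎

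### 3.2 The sampler

Fix a round $t$ and put $\pi_v(b)=Z_v(b)/U_v(b)$. By (4), $\pi_v(b)\in[e^{-1/d},1]$. The following two procedures use fresh randomness in every call.

**Trial$(v,b)$.** If $v$ is a leaf $h$, succeed with probability $e^{u_h^t(b)}/U_h(b)$. Otherwise:

1. Draw a label $a\in[0,b]$ with probability $U_\ell(a)^{\alpha_\ell}U_r(b-a)^{\alpha_r}/S_v(b)$.
2. Toss a coin with success probability $S_v(b)/U_v(b)$.
3. Run Power$(\ell,a)$ and Power$(r,b-a)$.
4. Succeed, with label $a$, if the coin and both calls succeed.

**Power$(v,b)$**, for $v\ne o$. For $j=1,2,\dots$:

1. Run Trial$(v,b)$. If it succeeds, return success.
2. Otherwise return failure with probability $\alpha_v/j$, and continue with the remaining probability.

**Lemma 7.** Let $N_v$ be the number of nodes in the subtree of $v$.

* **(i)** Trial$(v,b)$ succeeds with probability $\pi_v(b)$. At an internal node, its label conditioned on success has law (2).
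* **(ii)** Power$(v,b)$ succeeds with probability $\pi_v(b)^{\alpha_v}$. Its expected number of iterations is at most $e^{1/d}$.
* **(iii)** Trial$(v,b)$ generates at most $e^{\mathrm{ht}(v)/d}N_v$ Trial calls in expectation, including itself.

*Proof.* We use induction on the height. Statements (i) and (iii) are immediate at leaves.

First, (i) implies (ii) at the same node. Write $\pi=\pi_v(b)$ and $\alpha=\alpha_v$. Iteration $j+1$ is reached with probability $(1-\pi)^j\prod_{i=1}^j(1-\alpha/i)$. By the binomial series, the expected number of iterations is
$$\sum_{j\ge0}\frac{(1-\alpha)(2-\alpha)\cdots(j-\alpha)}{j!}(1-\pi)^j=\pi^{\alpha-1}\le e^{1/d}.$$
Each iteration that is reached returns success with probability $\pi$. The total success probability is therefore $\pi\cdot\pi^{\alpha-1}=\pi^\alpha$.

Next, let $v$ be internal. By (ii) at its children, Trial$(v,b)$ succeeds with label $a$ with probability
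$$\frac{U_\ell(a)^{\alpha_\ell}U_r(b-a)^{\alpha_r}}{U_v(b)}\,\pi_\ell(a)^{\alpha_\ell}\pi_r(b-a)^{\alpha_r}=\frac{Z_\ell(a)^{\alpha_\ell}Z_r(b-a)^{\alpha_r}}{U_v(b)}.$$
Summing over $a$ and then normalizing proves (i).

Finally, let $C_v$ be the largest expected number of calls over all budgets $b$. Whether an iteration of Power is reached is independent of that iteration's own randomness. Hence
$$C_v\le1+e^{1/d}(C_\ell+C_r)\le1+e^{\mathrm{ht}(v)/d}(N_\ell+N_r)\le e^{\mathrm{ht}(v)/d}N_v.$$
This proves (iii), and also almost sure termination. ∎

**Proof of the time bound in Theorem 1.** To split $b$ troops at an internal node $v$, repeat Trial$(v,b)$ until it succeeds, and use the successful label. Start at $(o,n)$ and continue in both children with fresh randomness. By Lemma 7(i), the resulting allocation has law exactly $\mu_{u^t}$. This holds for every history, because the envelopes are deterministic functions of the past rewards.

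Each node needs at most $e$ attempts in expectation. The expected number of Trial calls in a round is therefore at most
$$e^2\sum_{v\text{ internal}}N_v\le2e^2kd.$$

A leaf call costs $O(\tau)$. In an internal call, the weights in step 1 form a step function of $a$ with at most $2P$ pieces, found by merging two sorted lists. We compute its total $S_v(b)$, choose a piece, and choose a uniform integer in that piece. This takes time $O(P+\log n)=O(P)$.

The total expected time for rebuilding, sampling and updating is thus
$$O\big(d\sqrt{\Lambda T}\cdot kP^2\tau\big)+O\big(Tkd(P+\tau)\big)+O(kqT\tau).$$
Substituting $P=O(d^2\sqrt{\Lambda T})$ completes the proof of Theorem 1. ∎

## 4. Equilibria

We work with a slightly more general game, *Blotto with lots*. Each field has an integer lot size $s_h\ge1$, and the players compare $\lfloor x_{i,h}/s_h\rfloor$ there. Each player's share of a prize is still a nondecreasing function of her own allocation, with at most three pieces.

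Sections 4.1 and 4.2 prove Theorem 2 for this game with $k$ in place of $\kappa$. Section 4.3 then reduces the number of fields.

### 4.1 Time polylogarithmic in $n$

Let all players run the learner of Theorem 1 independently for
$$T=\big\lceil(\Lambda+\ln(m/\rho))/\varepsilon^2\big\rceil$$
rounds. In each round, all reward functions can be computed in time $O(mk)$ from the top two players on each field.

By a union bound, with probability at least $1-\rho$ every player has regret at most
$$\sqrt{\Lambda T/2}+\sqrt{T\ln(m/\rho)/2}\le\sqrt{T(\Lambda+\ln(m/\rho))}\le\varepsilon T.$$
This says exactly that the uniform distribution on the played profiles is an $\varepsilon$-CCE. The expected time is $\tilde O(mk\varepsilon^{-3}\log^3n)$. The argument does not require the players to have the same weights.

### 4.2 Time linear in $n$ and $1/\varepsilon$

Let $\nu_h^u$ be the law of $x_h$ under $\mu_u$. Define
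$$\|u\|=\Big(\sum_hw_h\|u_h\|_\infty^2\Big)^{1/2}.$$
By Cauchy–Schwarz, $|u[x]|\le\|u\|$.

**Lemma 8.** The function $\Phi$ is convex, $\langle\nabla\Phi(u),\Delta\rangle=\mathbb E_{x\sim\mu_u}\Delta[x]$, and
$$\sum_hw_h\|\nu_h^u-\nu_h^{u'}\|_1^2\le\|u-u'\|^2.$$

*Proof.* By induction, $\ln Z_v(b)$ is a log-sum-exp of nonnegative combinations of smooth convex functions of $u$. So it is smooth and convex.

Let $Y=\Delta_H(x_H)$, where $H\sim w$ and $x\sim\mu_u$ are independent. Lemma 5(iii) gives $\Phi(u+s\Delta)-\Phi(u)\le\ln\mathbb Ee^{sY}$ for all real $s$, with equality at $s=0$. The first derivatives at $0$ therefore agree, which is the gradient formula. The second derivatives satisfy
$$\nabla^2\Phi(u)(\Delta,\Delta)\le\operatorname{Var}Y\le\|\Delta\|^2.$$
The Hessian is positive semidefinite, so Cauchy–Schwarz gives $\nabla^2\Phi(u)(\Delta,\Delta')\le\|\Delta\|\|\Delta'\|$. Integrating along the segment from $u'$ to $u$ gives
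$$\langle\nabla\Phi(u)-\nabla\Phi(u'),\Delta\rangle\le\|u-u'\|\,\|\Delta\|.$$
Take $\Delta_h=\|\nu_h^u-\nu_h^{u'}\|_1\operatorname{sign}(\nu_h^u-\nu_h^{u'})$. The left side becomes $D^2:=\sum_hw_h\|\nu_h^u-\nu_h^{u'}\|_1^2$, and $\|\Delta\|\le D$. Hence $D\le\|u-u'\|$. ∎

Now let $\mathbf u=(\mathbf u_1,\dots,\mathbf u_m)$ consist of one tuple per player, and put $\|\mathbf u\|=\max_i\|\mathbf u_i\|$. Let $F_i(\mathbf u)_h(a)\in[0,1]$ be player $i$'s expected share of prize $h$ when she places $a$ troops there and the other players $j$ independently play $\mu_{\mathbf u_j}$.

Total variation distance is subadditive over product measures, so
$$\|F_i(\mathbf u)_h-F_i(\mathbf u')_h\|_\infty\le\frac12\sum_{j\ne i}\big\|\nu_h^{\mathbf u_j}-\nu_h^{\mathbf u'_j}\big\|_1.$$
Minkowski's inequality and Lemma 8 then give $\|F(\mathbf u)-F(\mathbf u')\|\le\frac m2\|\mathbf u-\mathbf u'\|$.

**Algorithm.** Set $\mathbf u^0=0$ and $T=\lceil2m\Lambda/\varepsilon\rceil$. At step $t$, the map
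$$\mathbf g\mapsto F(\mathbf u^{t-1}+\mathbf g/m)$$
is a $\frac12$-contraction, and it moves $0$ by at most $1$. Iterate it $\lceil\log_2(4/\varepsilon)\rceil$ times from $0$ to obtain $\mathbf g^t$, and set $\mathbf u^t=\mathbf u^{t-1}+\mathbf g^t/m$. Then
$$\|\mathbf g^t-F(\mathbf u^t)\|\le\varepsilon/4.\tag{6}$$
Output $\sigma=\frac1T\sum_{t=1}^T\bigotimes_i\mu_{\mathbf u_i^t}$, represented by the tables (1).

**Correctness.** Fix a player $i$ and an allocation $x$, and let $\Phi$ be her potential. By convexity,
$$\Phi(\mathbf u_i^t)-\Phi(\mathbf u_i^{t-1})\le\langle\nabla\Phi(\mathbf u_i^t),\mathbf g_i^t/m\rangle.$$
Summing over $t$ and using Lemmas 5 and 8 gives
$$\sum_t\mathbf g_i^t[x]\le m\,\Phi(\mathbf u_i^T)\le m\Lambda+\sum_t\mathbb E_{y\sim\mu_{\mathbf u_i^t}}\mathbf g_i^t[y].$$
By (6), replacing $\mathbf g_i^t$ with the true expected reward $F_i(\mathbf u^t)$ changes each of the two sums by at most $\varepsilon T/4$. Her gain from deviating to $x$ under $\sigma$ is therefore at most $m\Lambda/T+\varepsilon/2\le\varepsilon$.

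**Running time.** Each table in (1) is one convolution. The law $\nu_v$ of the budget at node $v$ propagates downward by
$$\nu_\ell(a)=Z_\ell(a)^{\alpha_\ell}\sum_{b\ge a}\frac{\nu_v(b)}{Z_v(b)}Z_r(b-a)^{\alpha_r},$$
and symmetrically for $r$. After reversing an index, this is also a convolution. With the FFT, used as in [1], all marginals of all players cost $O(mkn\log n)$.

Under priority tie-breaking, an expected share is a product of values of the opponents' distribution functions. Prefix sums over troop counts, and prefix and suffix products over players, give all of $F$ in further time $O(mkn)$. Equal splitting for $m=2$ is the average of the two priority orders.

There are $O(T\log(4/\varepsilon))$ evaluations of $F$, so the total time is $\tilde O(m^2kn/\varepsilon)$. Drawing one allocation from the tables costs $O(k+nd)$, because the budgets at each depth sum to at most $n$.

### 4.3 Reducing to $\tilde O(1/\varepsilon)$ fields

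**Lemma 9.** Let $\varepsilon\le1/4$ and $k\ge1/\varepsilon$. From a Blotto game one can construct, in time $O(k\log k)$, a Blotto game with lots that has the same budgets, total weight at most $1$, and $O(\varepsilon^{-1}\log k)$ fields. Every $\varepsilon$-CCE of the new game lifts to a $5\varepsilon$-CCE of the original. Lifting one allocation takes time $O(k)$.

*Proof.* **Rounding.** Let $h_0$ be a lightest field, so $w_{h_0}\le\varepsilon$. Set $\bar w_h=0$ if $h=h_0$ or $w_h<\varepsilon/k$. Round every other weight down to a number $\bar w_h$ of the form $(\varepsilon/k)(1+\varepsilon)^j$.

Then $\sum_h(w_h-\bar w_h)\le3\varepsilon$. Every payoff falls by an amount in $[0,3\varepsilon]$, so every gain from deviating changes by at most $3\varepsilon$. There are $O(\varepsilon^{-1}\log k)$ distinct rounded weights.

**Grouping.** Each field with $\bar w_h>\varepsilon$ forms a *heavy* group by itself. For each rounded value $0<\bar w\le\varepsilon$, divide the fields of that value into *light* groups of size $\lfloor\varepsilon/\bar w\rfloor$, with at most one smaller remainder group.

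Light groups have weight at most $\varepsilon$. All groups other than remainders have weight more than $\varepsilon/2$. So there are $O(\varepsilon^{-1}\log k)$ groups, and they can be found by sorting and scanning in time $O(k\log k)$.

A group $j$ with $s_j$ fields and total rounded weight $\omega_j$ becomes one field with lot size $s_j$ and weight $\omega_j$. To lift an allocation $b$, put $\lfloor b_j/s_j\rfloor$ troops on each field of group $j$, and put all remaining troops on $h_0$. Under the weights $\bar w$, lifting preserves all payoffs.

**Deviations.** Fix an $\varepsilon$-CCE of the new game, a player $i$, and any allocation $x$ of hers in the original game. Let $f_j(a)$ be her expected share on a field of group $j$ when she places $a$ troops there against the lifted opponents. This function is nondecreasing and is the same for every field in the group.

Let $z_j(a)$ be the fraction of fields in group $j$ on which $x$ places $a$ troops. Under $\bar w$, the payoff of $x$ is
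$$\sum_j\omega_j\sum_az_j(a)f_j(a),\tag{7}$$
and $z$ satisfies
$$z\ge0,\qquad\sum_az_j(a)=1\ \text{ for all }j,\qquad\sum_js_j\sum_aa\,z_j(a)\le n_i.$$

Freeze $z_j$ on the heavy groups, where it is already a point mass. Maximize (7) over the variables of the $K$ light groups. There are $K$ equalities and one budget inequality, so an optimal vertex has at most $K+1$ nonzero coordinates. Hence at most one $z_j$ is not a point mass.

Replace that $z_j$ by the point mass at $0$. This preserves feasibility and loses at most $\omega_j\le\varepsilon$. We now have integers $a_j$ with $\sum_js_ja_j\le n_i$. Put $b_j=s_ja_j$ and add any unused troops arbitrarily, which cannot hurt by monotonicity.

The result is a deviation in the new game whose payoff is at least that of $x$ minus $\varepsilon$. So $x$ gains at most $2\varepsilon$ under $\bar w$, and at most $5\varepsilon$ under $w$. ∎

**Proof of Theorem 2.** If $k<5/\varepsilon$, then $k=O(\kappa)$, and Sections 4.1 and 4.2 apply directly.

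Otherwise apply Lemma 9 with $\varepsilon/5$, obtaining $O(\kappa\log k)$ fields. If only one field remains, the new game is trivial. If more remain, scale their weights up to sum to one, which only increases gains from deviating. Solve this game to accuracy $\varepsilon/5$ by Section 4.1 or 4.2, and lift.

For a Nash equilibrium with $m=2$, start from $\varepsilon/2$ and take marginals. ∎

## 5. Lower bounds: proof of Theorem 3

Take any weights with $w_1=w_2=:w\ge1/4$. The opponent has $kn$ troops and wins ties. For $h\in\{1,2\}$ and $1\le\theta\le n$, let *move $(h,\theta)$* put $\theta-1$ troops on field $h$ and at least $n$ on every other field. Against this move the learner earns $w\,\mathbf 1[x_h\ge\theta]$.

**(a)** Let $D=\lfloor\log_2(n+1)\rfloor$. Divide time into $D$ phases, each of at least $\lfloor T/D\rfloor$ rounds. Maintain an integer interval $I$, initially $[0,2^D-1]$.

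During a phase, let $\theta$ be the first element of the upper half of $I$. In each round, play $(1,\theta)$ or $(2,n-\theta+1)$ according to a fair coin. No allocation is rewarded by both moves, so the learner's expected reward is at most $w/2$ per round.

The allocation $(a,n-a,0,\dots,0)$ is rewarded by the first move if $a$ is in the upper half of $I$, and by the second if $a$ is in the lower half. At the end of the phase, keep a half that was rewarded at least as often as the other.

In a phase of length $L$, the majority count has expectation $L/2+\Omega(\sqrt L)$. The allocation that survives all phases thus has expected reward $wT/2+\Omega(D\sqrt{T/D})$. The expected regret is $\Omega(\sqrt{TD})$.

**(b)** Let $N=|X|\ge3$. The move $(h,n)$ rewards only the allocation with all troops on field $h$. Consider two sequences.

*Always play $(1,n)$.* RWM gives the rewarded allocation probability at most $1/2$ as long as $e^{\lambda w(t-1)}\le N-1$. Its expected regret is therefore $\Omega(\min\{T,(\ln N)/\lambda\})$.

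*Alternate $(1,n)$ and $(2,n)$.* RWM is rewarded with probability at most $1/2$ in odd rounds and at most $1/(1+e^{\lambda w})$ in even rounds. Its expected regret is at least
$$\frac{wT}2\Big(\frac12-\frac1{1+e^{\lambda w}}\Big)=\Omega(T\min\{\lambda,1\}).$$

Use the first sequence if $\lambda\le\sqrt{(\ln N)/T}$, and the second otherwise. Since $T\ge\ln N$, the regret is $\Omega(\sqrt{T\ln N})$ in both cases. Finally,
$$N=\binom{n+k-1}{k-1}\ge\Big(1+\frac n{k-1}\Big)^{k-1}.\qquad∎$$

## 6. Exact RWM: proof of Theorem 4

Use the construction of Section 3 with the following changes.

* Set every exponent $\alpha_v$ to $1$, and put $u_h^t=\lambda w_h\sum_{s<t}g_h^s$.
* Use $\xi=1/k$ and blocks of $1+\lfloor1/\lambda\rfloor$ rounds. Within a block, $u_h^t$ grows by at most $w_h$.
* Use the leaf envelopes $U_h=e^{w_h}\,\mathrm{up}(e^{u_h^{t_0}})$.

Logarithmic errors now add over the subtree, so induction gives
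$$Z_v\le U_v\le e^{w_v+N_v/k}Z_v\le e^3Z_v.$$

With exponent $1$, Power makes exactly one Trial call. A root Trial therefore visits each node once, and its labels determine an allocation $x$. The probabilities telescope: the Trial succeeds with allocation $x$ with probability
$$\frac{\prod_he^{u_h^t(x_h)}}{U_o(n)}.$$
Conditioned on success, this is exactly the RWM distribution. At most $e^3$ root Trials are needed in expectation.

Put $R_v=\sum_{h\text{ below }v}(\lambda w_hT+\ln(n+1))$. Then $1\le U_v\le e^{3+R_v}$, so $U_v$ has $O(kR_v)$ pieces. By (5), an internal node costs $\tilde O(k^2R_\ell R_r+kR_v\log n)$ to build; a leaf incurs only the second term. Visiting a node costs $O(kR_v+\tau)$.

Each pair of leaves is separated at exactly one node, so $\sum_vR_\ell R_r\le R^2$. Also $\sum_vR_v\le(d+1)R$ and $k\log n=O(R)$. Thus, up to logarithmic factors, a rebuild costs $k^2R^2$ and a sample costs $kR$ in expectation. There are at most $1+\lambda T=O(R)$ rebuilds, and the updates cost $O(kqT\tau)$. Adding these costs proves the theorem. ∎

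## 7. Scope

The running times are in the unit-cost model of [1]; bit complexity is not analyzed here. A factor $\sqrt{\log k}$ remains between Theorems 1 and 3(a), and we do not claim that $\varepsilon^{-3}$ is optimal. The matroid and dueling results of [1] are not addressed.

## References

1. D. Beaglehole, M. Hopkins, D. Kane, S. Liu, S. Lovett. *Sampling equilibria: fast no-regret learning in structured games.* arXiv 2022; SODA 2023.
2. A. Ahmadinejad, S. Dehghani, M. Hajiaghayi, B. Lucier, H. Mahini, S. Seddighin. *From duels to battlefields: computing equilibria of Blotto and other games.* Math. Oper. Res., 2019.
3. S. Behnezhad, S. Dehghani, M. Derakhshan, M. Hajiaghayi, S. Seddighin. *Faster and simpler algorithm for optimal strategies of Blotto game.* AAAI 2017.
4. G. Farina, C.-W. Lee, H. Luo, C. Kroer. *Kernelized multiplicative weights for 0/1-polyhedral games.* ICML 2022.
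5. A. Kontogiannis, V. Pollatos, G. Farina, P. Mertikopoulos, I. Panageas. *Efficient kernelized learning in polyhedral games beyond full-information: from Colonel Blotto to congestion games.* NeurIPS 2025.
6. W. Koolen, M. Warmuth, J. Kivinen. *Hedging structured concepts.* COLT 2010.
7. S. Hoda, A. Gilpin, J. Peña, T. Sandholm. *Smoothing techniques for computing Nash equilibria of sequential games.* Math. Oper. Res., 2010.
8. M. Dyer. *Approximate counting by dynamic programming.* STOC 2003.
9. L. Mendo. *An asymptotically optimal Bernoulli factory for certain functions that can be expressed as power series.* Stochastic Process. Appl., 2019.
10. G. Piliouras, R. Sim, S. Skoulakis. *Beyond time-average convergence: near-optimal uncoupled online learning via clairvoyant multiplicative weights update.* NeurIPS 2022.
11. S. Ben-David, D. Pál, S. Shalev-Shwartz. *Agnostic online learning.* COLT 2009.
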